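\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ED}{\mathsf{ED}}
\newcommand{\LCS}{\mathsf{LCS}}
\newcommand{\ent}{\mathsf{H}}
\newcommand{\wt}{\mathsf{wt}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{construction}[theorem]{Construction}
\title{Explicit Linear Codes for Insertions/Deletions\\ with Near-Optimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A linear code that corrects a fraction $\delta$ of insertions and deletions has rate at most $(1-\delta)/2$, the half-Singleton bound. The best explicit codes so far have rate about $1/2-2\sqrt\delta$ over large constant-size fields and $1/2-\widetilde O(\delta^{1/3})$ over $\F_2$.

We construct explicit, efficiently decodable linear codes of rate $1/2-O(\delta)$ over fields of size $\mathrm{poly}(1/\delta)$. This gap to $1/2$ is optimal up to a constant factor. Over $\F_2$ we obtain rate $1/2-O(\delta\log^2\frac1\delta)$. We also prove that a gap of $\Omega(\delta\log\frac1\delta)$ is necessary over $\F_2$, and we match this with an efficiently decodable Monte Carlo construction.

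Finally, we consider codes that are linear over a prescribed subfield of their alphabet. For every $\delta\in(0,1)$ we approach the half-Singleton bound itself, with an explicit, efficiently decodable code over a constant-size alphabet.
\end{abstract}

\section{Introduction}

Codes for a constant fraction $\delta$ of worst-case insertions and deletions (insdel errors) are by now well developed. Explicit, efficiently decodable codes have rate $1-\delta-\eps$ over large alphabets~\cite{HS17} and rate $1-O(\delta\log^2\frac1\delta)$ over the binary alphabet~\cite{CJLW18,Hae19}. These codes are not linear, and they cannot be: a linear code that corrects one deletion has rate at most $1/2$~\cite{AGFC07}.

Cheng, Guruswami, Haeupler and Li~\cite{CGHL21} showed that good linear insdel codes exist just below this threshold. Let $\ent$ be the binary entropy function, and put
\[
\phi(\delta)=\delta+\frac{2\ent(\delta)}{\log_2 q}.
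\]
They proved that random linear codes over $\F_q$ reach rate $\frac12-\frac12\phi(\delta)$, and that no linear code beats the \emph{half-Singleton bound} $\frac12(1-\delta)+o(1)$. They also gave the first explicit asymptotically good linear insdel codes. The rate of those codes is a very small constant, and they asked how close explicit codes can come to the bound.

Three later papers improved the construction. Con, Shpilka and Tamo~\cite{CST22} reached rate $(1-4\delta)/8-\eps$ over fields of size $\mathrm{poly}(1/\eps)$. Cheng, Jin, Li, Wei and Zheng~\cite{CJLWZ23} built binary codes of rate $1/2-\eps$ for $\delta=\Omega(\eps^3/\log\frac1\eps)$. Over larger fields they built efficiently decodable codes of rate $\Omega(\eps^4)$ for $\delta=1-\eps$. Gross, Con and Yaakobi~\cite{GCY25} reached rate $1/2-2\sqrt\delta-\eps$ over fields of size $\Theta(\eps^{-4})$, and asked for better binary codes. Randomized Reed--Solomon and algebraic-geometry codes approach the half-Singleton bound~\cite{CGLZ24,VHT26}, but we know of no efficient decoder for them near that bound at constant rate.

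In all these explicit constructions, the gap between the rate and $1/2$ is polynomially larger than it is for random codes. We remove the polynomial loss over every field, and over large fields we lose only a constant factor (Theorems~\ref{thm:large} and~\ref{thm:all}).

\subsection{Outer bound and Monte Carlo codes}

For binary codes, the bounds of~\cite{CGHL21} place the optimal gap between $\Omega(\delta)$ and $O(\delta\log\frac1\delta)$. We show that the logarithm is needed.

\begin{theorem}[Outer bound]\label{thm:outer}
If a linear $[n,k]_q$ code corrects $t\ge1$ deletions, then there is a linear $[n-k,k]_q$ code of Hamming distance at least $t$. Consequently, a linear code that corrects a fraction $\delta$ of deletions has rate at most $\frac12-\frac1{10}\phi(\delta)+o(1)$.
\end{theorem}

So the optimal gap is $\Theta(\phi(\delta))$, uniformly in $q$. A gap of this order is compatible with efficient decoding.

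\begin{theorem}[Monte Carlo codes]\label{thm:mc}
Fix $\F_q$, $\eps>0$ and $\delta>0$ with $\phi(\delta)<1/2$. One can sample in polynomial time a linear code over $\F_q$, together with a polynomial-time decoder, such that with probability $1-o(1)$ the rate is at least $\frac12-\phi(\delta)-\eps$ and the decoder corrects every pattern of at most $\delta n$ insdel errors.
\end{theorem}

\subsection{Explicit linear insdel codes}

Our main result for large fields has a gap that is linear in $\delta$.

\begin{theorem}[Large fields]\label{thm:large}
There is an absolute constant $c$ such that for all $\delta,\eps\in(0,1)$ and every square prime power $q\ge c\eps^{-3}$, there is an explicit family of linear codes over $\F_q$ of rate at least
\[
\tfrac12-24\delta-\eps
\]
that is efficiently decodable from a fraction $\delta$ of insdel errors.
\end{theorem}

The next theorem holds over every field. It loses a logarithmic factor, but its constants are better.

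\begin{theorem}[All fields]\label{thm:all}
Fix $\F_q$, $\eps>0$ and $\delta\in(0,1)$, and write $\phi=\phi(\delta)$. There are explicit families of linear codes over $\F_q$, efficiently decodable from a fraction $\delta$ of insdel errors, of rate at least
\begin{enumerate}
\item[(i)] $\frac12-\phi-\phi\ln\frac1{2\phi}-\eps$, if $\phi<1/2$;
\item[(ii)] $(1-\phi)^2/16-\eps$, if $\phi<1$.
\end{enumerate}
\end{theorem}

Over $\F_2$, part (i) gives rate $1/2-\eps$ for $\delta=\Omega(\eps/\log^2\frac1\eps)$, in place of $\Omega(\eps^3/\log\frac1\eps)$. As $q$ grows, its rate tends to $\frac12-\delta-\delta\ln\frac1{2\delta}$. This exceeds the rates of the linear codes of~\cite{CST22,GCY25} wherever those are positive. For $\delta=1-\gamma$ and $q\ge(e/\gamma)^4$ we have $\phi\le1-\gamma/2$. Part (ii) then gives efficient decoding at rate $\Omega(\gamma^2)$, in place of $\Omega(\gamma^4)$. In~\cite{CJLWZ23}, rate $\Omega(\gamma^2)$ was reached only without an efficient decoder.

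\subsection{Subfield-linear insdel codes}

The papers~\cite{CST22,GCY25} also study codes over $\F_Q$ that are linear over a subfield $\F_q$. With $Q=q^2$, they achieve rates $(1-\delta)/4-\eps$ and $1/2-\delta-\eps$, respectively. The half-Singleton bound holds for every subfield~\cite{GCY25}. We attain it by allowing a larger, but still constant, extension degree.

\begin{theorem}[Attaining the half-Singleton bound]\label{thm:sub}
For every $\F_q$ and all $\delta,\eps\in(0,1)$ there are a finite extension $\F_Q$ and an explicit family of $\F_q$-linear codes over $\F_Q$ of rate at least $\frac12(1-\delta)-\eps$ that is efficiently decodable from a fraction $\delta$ of insdel errors.
\end{theorem}

For codes that are linear over their whole alphabet we do not reach $(1-\delta)/2$. That form of the question in~\cite{CGHL21} remains open.

\medskip\noindent\textbf{Outline.} Section~\ref{sec:overview} explains the ideas, and Section~\ref{sec:prelim} collects known tools. Section~\ref{sec:outer} proves the outer bound. Section~\ref{sec:mc} gives the Monte Carlo codes, and Section~\ref{sec:derand} derives Theorem~\ref{thm:all} from their analysis. Sections~\ref{sec:large} and~\ref{sec:sub} prove Theorems~\ref{thm:large} and~\ref{thm:sub}, and each can be read directly after Section~\ref{sec:prelim}. One proof is deferred to Appendix~\ref{app}.

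\section{Overview of the techniques}\label{sec:overview}

\paragraph{All fields.}
As in~\cite{CJLWZ23}, we use a different inner code in each block, find the inner codes in a small-bias space, and decode by dynamic programming followed by list decoding. The new ingredient is an inequality for inner rate exactly $1/2$. It bounds the number of blocks in which two messages with close encodings can differ, in terms of how much of each block they share. An alignment can link blocks that are far apart, so this inequality is not local. However, the links form a planar graph, and a separator theorem cuts that graph into pieces of constant size.

\paragraph{Large fields.}
Following~\cite{CST22}, we encode a symbol $u_i$ as a pair $(\alpha_iu_i,\beta_iu_i)$ whose ratio carries index information. The difficulty is an odd shift, which matches the second half of one pair with the first half of another. Earlier work prevents this with buffers of zeros, and the buffers cause the $\sqrt\delta$ loss in~\cite{GCY25}. We use no buffers. We choose the multipliers so that the equations along an odd shift telescope. They then force $u$ to satisfy a second-order recurrence, and \emph{the recurrence is the same for every shift}. It remains to protect the residual of this recurrence with a code for Hamming errors.

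\paragraph{Subfield-linear codes.}
We interleave codewords of a base code and view symbol $i$ as a polynomial in $t$. We then multiply it by $t^{w_i}$, where $w$ comes from a synchronization string. This resembles the runs of zeros in~\cite{CGHL21}, but the zeros sit inside a symbol and cost almost no rate. Comparing lowest-order terms converts each match between two codewords into a rank drop in a subspace of the base code of dimension at most two. A good base code of rate $R$ and length $N$ allows only about $2RN$ such drops.

\section{Preliminaries}\label{sec:prelim}

A family of codes has infinitely many block lengths. It is \emph{explicit} if generator matrices can be computed in deterministic polynomial time. It is \emph{efficiently decodable} if it has a deterministic polynomial-time decoder. The parameters $q,\delta,\eps$ are constants, and the polynomials, including their degrees, may depend on them. Throughout, $\eta>0$ is a small constant with $1/\eta$ an integer, and block lengths are sufficiently large. We write $\wt(x)$ for the number of nonzero symbols of $x$.

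\subsection{Alignments}

Let $\ED(z,y)$ be the least number of insertions and deletions that turn $z$ into $y$. For strings of the same length $n$, put
\[
\Delta(z,z')=n-\LCS(z,z')=\ED(z,z')/2 ,
\]
where $\LCS$ is the length of a longest common subsequence. If $\Delta>\delta n$ for all pairs of distinct codewords, then at most one codeword is within $\delta n$ edits of any received word. In that case a decoder only needs to produce a polynomial-size list containing it.

An \emph{alignment} $\pi$ is a set of pairs of positions that is strictly increasing in both coordinates. It \emph{matches} $z$ with $z'$ if $z_p=z'_{p'}$ for all $(p,p')\in\pi$. A pair $(p,p)$ is \emph{fixed}. Read as arcs $p\to p'$, the other pairs form vertex-disjoint directed paths that avoid the fixed positions. There are no cycles, because $\pi$ is increasing.

\begin{lemma}\label{lem:dp}
Let $Z_1,\dots,Z_N$ be explicitly listed sets of strings of length $B$, and let $n=NB$. Suppose that $\ED(z,y)\le\delta n$ for some $z\in Z_1\times\dots\times Z_N$. Given $y$, one can find in polynomial time a word $z'\in Z_1\times\dots\times Z_N$ with $\Delta(z,z')\le\delta n$.
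\end{lemma}

\begin{proof}
Let $F(i,p)$ be the least edit distance from $y[1,p]$ to a word of $Z_1\times\dots\times Z_i$. Then $F(0,p)=p$, and $F(i,p)$ is the minimum of $F(i-1,p')+\ED(v,y[p'+1,p])$ over $p'\le p$ and $v\in Z_i$. This finds a word $z'$ nearest to $y$, and $\ED(z,z')\le2\delta n$ by the triangle inequality.
\end{proof}

A string $\sigma$ of length $N$ is \emph{$\eta$-self-matching} if every alignment that matches $\sigma$ with itself has at most $\eta N$ non-fixed pairs.

\begin{theorem}[\cite{HS17,CHLSW19}]\label{fact:sync}
An $\eta$-self-matching string of any given length over an alphabet of size $O(\eta^{-2})$ can be constructed in deterministic polynomial time.
\end{theorem}

The function $\phi$ is continuous and concave on $[0,1]$, with $\phi(0)=0$ and $\phi(1)=1$. Hence it is increasing on $[0,\delta]$ whenever $\phi(\delta)<1$. We will also use
\begin{equation}\label{eq:count}
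\binom mD^2q^D\le q^{m\phi(D/m)}.
\end{equation}

\subsection{Codes for Hamming errors}

\begin{theorem}[Algebraic-geometry codes~\cite{SAKSD01,SV90}]\label{fact:ag}
Let $q$ be a square. For infinitely many lengths $N$ and every $\rho$, there is an explicit linear code in $\F_q^N$ of dimension at least $N-2\rho-O(N/\sqrt q)$ that is efficiently decodable from $\rho$ Hamming errors.
\end{theorem}

A code of length $N$ is \emph{$(\alpha,\ell)$-list-recoverable} if, given sets $S_1,\dots,S_N$ of size at most $\ell$, one can list in deterministic polynomial time all codewords $x$ such that $x_i\in S_i$ for at least $\alpha N$ indices.

\begin{theorem}[Folded Reed--Solomon codes~\cite{GR08,GW13}]\label{fact:frs}
For all $\eta,\ell$ there is an integer $s$ with the following property. For every $\F_q$, every $R\in(0,1)$ and every $h=O(\log N)$ with $q^h>sN$, there is an explicit $\F_q$-linear code in $(\F_q^{sh})^N$ of rate $R-o(1)$ and distance greater than $(1-R)N$ that is $(R+\eta,\ell)$-list-recoverable.
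\end{theorem}

We call this the folded code of rate $R$.

\section{An outer bound for linear codes}\label{sec:outer}

As in~\cite{AGFC07,CGHL21}, we compare a code with its shift by one position.

\begin{proof}[Proof of Theorem~\ref{thm:outer}]
Let $C$ be the code, and define a linear map $\Phi:C\times C\to\F_q^{n-1}$ by $\Phi(c,c')_i=c_i-c'_{i+1}$. The zeros of $\Phi(c,c')$ give a common subsequence of $c$ and $c'$. If $c\ne c'$, then $\LCS(c,c')\le n-t-1$, so $\wt(\Phi(c,c'))\ge t$.

Only constant words satisfy $\Phi(c,c)=0$. So the space $V=\{\Phi(c,c):c\in C\}$ has dimension at least $k-1$. Let $I$ be an information set of $V$. For each $e\in C$, exactly one vector in the coset $\Phi(e,0)+V$ vanishes on $I$, and it depends linearly on $e$. This vector has the form $\Phi(c+e,c)$, so its weight is at least $t$ when $e\ne0$. Deleting the coordinates in $I$ gives a linear code of dimension $k$, distance at least $t$ and length $n-1-|I|\le n-k$. Pad it with a zero if necessary.

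Now let $t=\lfloor\delta n\rfloor$ and $R=k/n$. The Singleton bound for the new code gives $1-2R\ge\delta-o(1)$. Since $n-k\ge n/2$, the sphere-packing bound gives
\[
q^{n-2k}\ge\binom{n-k}{\lfloor(t-1)/2\rfloor}\ge2^{\ent(\delta)n/2-o(n)}.
\]
Thus $4(1-2R)\ge2\ent(\delta)/\log_2q-o(1)$. Adding the two estimates yields $5(1-2R)\ge\phi(\delta)-o(1)$.
\end{proof}

Applying the Plotkin bound to the same code recovers the half-Plotkin bound of~\cite{CGHL21}.

\section{A Monte Carlo construction}\label{sec:mc}

\subsection{Construction}

Let $E_1,\dots,E_N\in\F_q^{B\times b}$ and $n=NB$. For $U\subseteq[N]$ and $x\in(\F_q^b)^U$, let $E_U(x)$ be the concatenation of the \emph{blocks} $E_ix_i$, in increasing order of $i\in U$. Write $E=E_{[N]}$. The following concatenation is of Thommesen's type~\cite{Tho83}.

\begin{construction}\label{con:mc}
Let $C_0\subseteq(\F_q^b)^N$ be the folded code of rate $1-2\phi(\delta)-4\eta$, with a sufficiently large constant $\ell$ and with $b=\Theta(\log N)$ sufficiently large. Put $B=2b$ and choose the $E_i$ independently and uniformly. The code is $E(C_0)$.
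\end{construction}

\subsection{Analysis}

We state the key estimate in a form that can be derandomized. An event has \emph{mass at most $\mu$} if it is covered by the solution sets of some homogeneous linear systems in the entries of the $E_i$, and the sum of $q^{-\mathrm{rank}}$ over these systems is at most $\mu$. For uniform matrices, such an event has probability at most $\mu$. Let $g(x,x')$ be the number of indices $i$ with $x_i\notin\{0,x'_i\}$.

\begin{lemma}\label{lem:mass}
Fix $U\subseteq[N]$ and an integer $0\le D\le m$, where $m=|U|B$.
\begin{enumerate}
\item[(a)] For fixed $x,x'$, the event $\Delta(E_U(x),E_U(x'))=D$ has mass at most $q^{m\phi(D/m)-Bg(x,x')}$.
\item[(b)] Let $B=2b$ and fix $e$. The event that $\Delta(E_U(x),E_U(x+e))=D$ for some $x$ has mass at most $3^{|U|}q^{m\phi(D/m)-b\,\wt(e)}$.
\end{enumerate}
Every system used has at most $m$ equations.
\end{lemma}

\begin{proof}
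For a position $p$, let $i(p)$ be its block and let $r_p$ be the corresponding row of $E_{i(p)}$. Given $x,x'$, a pair $(p,p')$ of an alignment imposes the equation
\[
r_p\cdot x_{i(p)}=r_{p'}\cdot x'_{i(p')}.
\]
Call the pair \emph{live} if either $p\ne p'$ and $x_{i(p)}\ne0$, or $p=p'$ and $x_{i(p)}\ne x'_{i(p)}$.

The equations of live pairs are linearly independent. Indeed, the row of a fixed pair occurs in no other equation. Any nonempty set of non-fixed pairs contains an arc $p\to p'$ such that no arc of the set enters $p$, and $r_p$ then occurs in just one equation of the set.

(a) An alignment of size $m-D$ has at least $Bg(x,x')-D$ live pairs. Sum over the $\binom mD^2$ alignments and use~\eqref{eq:count}.

(b) Suppose the event holds for $x$, and put $x'=x+e$. Among the alignments of size $m-D$ that match the two words, choose $\pi$ with the most fixed pairs. Call block $i$ \emph{idle} if $e_i=0$ and the block contains a fixed pair.

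All positions of an idle block are fixed. To see this, suppose that $(p,p)\in\pi$, that $p+1$ is in the same block, and that $(p+1,p+1)\notin\pi$. The two words agree at $p+1$, and only the pair following $(p,p)$ can use that position on either side. We can therefore insert $(p+1,p+1)$ and remove at most one pair, which is non-fixed. This contradicts the choice of $\pi$ or the value of $D$. The same argument applies to $p-1$.

Let $n_j$ be the number of non-idle blocks in which exactly $j$ of $x_i,x'_i$ are nonzero. The non-idle blocks carry $B(n_0+n_1+n_2)-D$ pairs of $\pi$. Among these blocks, let $\nu$ have $x_i=0$ and let $\nu'$ have $x'_i=0$. All but at most $B\nu$ of the pairs are live. By symmetry, all but at most $B\nu'$ of them also give independent equations. Since $\nu+\nu'=2n_0+n_1$, the system given by these pairs has rank at least
\[
B(n_0+n_1+n_2)-D-b(2n_0+n_1)=bn_1+2bn_2-D.
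\]

It remains to count the systems. If $e_i=0$, then block $i$ is idle, or both vectors are zero, or both are nonzero. If $e_i\ne0$, then $x_i=0$, or $x'_i=0$, or both are nonzero. So there are at most $3^{|U|}$ patterns. Given $\pi$ and the pattern, the system is determined by the values of $x$ on the $n_2$ non-idle blocks where both vectors are nonzero. These systems contribute at most
\[
q^{bn_2}\,q^{D-bn_1-2bn_2}=q^{D-b(n_1+n_2)}\le q^{D-b\,\wt(e)}.
\]
Sum over $\pi$ and the patterns, and use~\eqref{eq:count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mc}]
Write $\phi=\phi(\delta)$ and $\theta=2\phi+4\eta$.

\emph{Distance.} By the Singleton bound, at most $q^{b(|T|-\theta N+1)}$ nonzero words of $C_0$ have a given support $T$. Sum Lemma~\ref{lem:mass}(b), with $U=[N]$, over all nonzero $e\in C_0$ and all $D\le\delta n$. The total is at most
\[
(n+1)\,6^Nq^{n\phi-b\theta N+b}=(n+1)\,6^Nq^{b-2\eta n}=o(1).
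\]
So with probability $1-o(1)$, distinct messages have encodings with $\Delta>\delta n$. In particular the encoding is injective, and the rate is $\frac12-\phi-2\eta-o(1)$.

\emph{Short strings are close to few blocks.} Choose $\tau>\delta$ with $\phi(\tau)=\frac12-\kappa$. By concavity, $\delta/\tau\le\phi/\phi(\tau)$, and we take $\kappa>0$ so small that this is at most $2\phi+\eta$.

Fix a string $v$ of length at most $2B$. Any two strings of length $B$ within $\tau B$ edits of $v$ have $\Delta\le\tau B$. By~\eqref{eq:count}, there are at most $q^{B\phi(\tau)}$ such strings. Call a pair $(i,u)$ with $u\ne0$ \emph{close to $v$} if $\ED(E_iu,v)\le\tau B$. Regard the pair as a vector of $(\F_q^b)^N$ supported on $\{i\}$. Linearly independent pairs have independent uniform encodings.

Let $h=\lceil8/\kappa\rceil$, and take $b$ so large that $q^{\kappa b}\ge N$. The probability that some $v$ has $h$ linearly independent close pairs is at most $q^{2B+1}(Nq^{-\kappa B})^h=o(1)$. So we may assume that every $v$ has fewer than $q^h$ close pairs.

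\emph{Decoding.} Choose $\xi\in(0,\tau/2)$ with $\delta/(\tau-2\xi)\le2\phi+2\eta$. Cut the received word into pieces of length $\lfloor\xi B\rfloor$. Consider the $O(N)$ substrings $v$ of length at most $2B$ that are unions of pieces. Put $u$ in $S_i$ whenever $(i,u)$ is close to one of them, and put $0$ in every $S_i$.

If block $i$ suffered at most $(\tau-2\xi)B$ edits, then its outer symbol lies in $S_i$. This covers all but $(2\phi+2\eta)N$ indices. Also $\sum_i|S_i|=O(N)$, with a constant independent of $b$ and $\ell$. For large $\ell$, at most $\eta N$ lists have more than $\ell$ entries, and we empty those lists. The agreement is still at least $(1-2\phi-3\eta)N$, so list recovery of $C_0$ finds the message.
\end{proof}

\section{Derandomization and explicit codes over all fields}\label{sec:derand}

\subsection{Explicit inner codes}

\begin{lemma}\label{lem:inner}
Suppose that $\phi(\delta+2\eta)<1$, and put $\psi=\phi(\delta+2\eta)+\eta$. Let $b\le B=O(\log N)$ with $q^{\eta B}\ge N^2$. One can construct $E_1,\dots,E_N$ in deterministic polynomial time so that the following hold whenever $\Delta(E(x),E(x'))\le\delta n$.
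\begin{enumerate}
\item[(a)] $g(x,x')\le(\psi+2b/B)N$.
\item[(b)] If $B=2b$, and $x_i,x'_i$ agree in their first $a$ coordinates for every $i$, then $a\cdot\wt(x-x')\le\psi n$.
\end{enumerate}
\end{lemma}

We use two facts about graphs. A graph on $[N]$ that has no two edges $\{i,j\},\{i',j'\}$ with $i<i'<j'<j$ is planar~\cite{HR92}. From any planar graph on $N$ vertices one can delete at most $\eta N$ vertices so that every remaining component has at most $K=O(\eta^{-2})$ vertices~\cite{LT80}.

\begin{proof}
\emph{A local condition.} For every nonempty $U$ with $|U|\le K$ and all $x,x'\in(\F_q^b)^U$, put $m=|U|B$ and $D=\Delta(E_U(x),E_U(x'))$. We require
\begin{equation}\label{eq:local}
B\,g(x,x')\le m\Bigl(\phi(D/m)+\frac{2b}B+\eta\Bigr),
\qquad
a\cdot\wt(x-x')\le m\bigl(\phi(D/m)+\eta\bigr).
\end{equation}
The second inequality is required only when $B=2b$ and $x_i,x'_i$ agree in their first $a$ coordinates for all $i\in U$.

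Fix $U,D,a$. Sum Lemma~\ref{lem:mass}(a) over the at most $q^{2b|U|}$ pairs $x,x'$ that would violate the first inequality. The resulting mass is at most $q^{-\eta m}$. For the second inequality, at most $q^{(b-a)|T|}$ relevant differences have a given support $T$. So Lemma~\ref{lem:mass}(b) gives mass at most $6^{|U|}q^{-\eta m}$. The failure of~\eqref{eq:local} therefore has total mass at most
\[
\sum_{k=1}^K N^k(kB+1)(b+2)\,6^kq^{-\eta kB}=o(1).
\]

\emph{Finding the matrices.} We use the small-bias space of~\cite{AGHP92}. Let $J=NBb$, and let $h$ be least with $q^h\ge Jq^{2KB}$. Choose $\alpha,\beta\in\F_{q^h}$ uniformly, and let the $J$ matrix entries be $\mathrm{Tr}_{\F_{q^h}/\F_q}(\beta\alpha^j)$ for $0\le j<J$.

A system of rank $\rho\le KB$ becomes $\mathrm{Tr}(\beta P_k(\alpha))=0$ for $k\in[\rho]$, where the $P_k\in\F_q[X]$ are linearly independent and have degree less than $J$. The values $P_k(\alpha)$ are dependent over $\F_q$ with probability at most $q^\rho J/q^h\le q^{-\rho}$. When they are independent, the system holds with probability $q^{-\rho}$ over $\beta$. So the failure probability is at most twice the mass, and some seed satisfies~\eqref{eq:local}. There are polynomially many seeds and polynomially many conditions, so exhaustive search finds one.

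\emph{From local to global.} Let $\pi$ match $E(x)$ with $E(x')$ and have at least $(1-\delta)n$ pairs. Join blocks $i\ne j$ by an edge if some pair has one end in each. Edges $\{i,j\},\{i',j'\}$ with $i<i'<j'<j$ would come from two crossing pairs. Hence this graph is planar.

Delete at most $\eta N$ vertices as above. Partition $[N]$ into the remaining components and the deleted singletons. At most $2\eta n$ pairs touch a deleted block, and every other pair lies within one part. For a part $U$, let $m_U$ and $D_U$ be the values of $m$ and $D$ for the restrictions of $x,x'$ to $U$. Then $\sum_Um_U=n$ and $\sum_UD_U\le(\delta+2\eta)n$. Concavity and monotonicity give
\[
\sum_Um_U\,\phi(D_U/m_U)\le n\,\phi(\delta+2\eta).
\]
The left sides of~\eqref{eq:local} are additive over the parts, so summing proves (a) and (b).
\end{proof}

\subsection{Encoding and decoding}

We apply the multilevel concatenation of Blokh and Zyablov~\cite{BZ82}, with list decoding at each level as in~\cite{GR09}.

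\begin{construction}\label{con:multi}
Let $L=1/\eta$ and $B=2b$, and take $E$ from Lemma~\ref{lem:inner}. Split the $b$ coordinates into $L$ equal consecutive groups. This splits $x\in(\F_q^b)^N$ into \emph{layers} $x^{(0)},\dots,x^{(L-1)}\in(\F_q^{b/L})^N$. We take $b/L=\Theta(\log N)$ to be a sufficiently large symbol length from Theorem~\ref{fact:frs}, with $\ell=1$.

Put $\theta_j=2\psi L/j$, with $\theta_0=\infty$. If $\theta_j+\eta<1$, require $x^{(j)}$ to lie in the folded code of rate $1-\theta_j-\eta$. Otherwise require $x^{(j)}=0$. The code consists of the resulting words $E(x)$.
\end{construction}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
(i) Take $\eta$ so small that $\psi<1/2$. Suppose that $x,x'\in(\F_q^b)^N$ agree in layers $0,\dots,j-1$ and that $\Delta(E(x),E(x'))\le\delta n$. Lemma~\ref{lem:inner}(b), with $a=jb/L$, gives
\begin{equation}\label{eq:layer}
\wt(x-x')\le\theta_jN.
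\end{equation}
If two messages first differ in layer $j$, the distance of that layer's code contradicts~\eqref{eq:layer}. Hence distinct messages have encodings with $\Delta>\delta n$.

The decoder keeps a list of candidates for the first $j$ layers. If layer $j$ is required to be zero, it extends each candidate by zero. Otherwise, for each candidate, it runs the algorithm of Lemma~\ref{lem:dp} over all $x'\in(\F_q^b)^N$ that have those first $j$ layers. It then list-decodes layer $j$ of the result from $\theta_jN$ errors, and extends the candidate by every word found. By~\eqref{eq:layer}, the correct candidate receives its correct extension. There are $L=O(1)$ rounds, so the list and the running time stay polynomial.

The code is linear, and its rate is
\[
\frac1{2L}\sum_{j=1}^{L-1}\max\{0,1-\theta_j-\eta\}-o(1)
\;\ge\;\frac12\int_{2\psi}^1\Bigl(1-\frac{2\psi}{y}\Bigr)dy-O(\eta)
\;=\;\frac12-\psi-\psi\ln\frac1{2\psi}-O(\eta).
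\]
As $\eta\to0$ we have $\psi\to\phi(\delta)$, which proves (i).

(ii) Let $R=(1-\psi-\eta)/4$, which is positive for small $\eta$. Use a single folded code $C_0\subseteq(\F_q^b)^N$ of rate $R$, and take $E$ from Lemma~\ref{lem:inner} with $B=\lceil b/R\rceil$.

A nonzero $x\in C_0$ has fewer than $RN$ zero symbols. By Lemma~\ref{lem:inner}(a), every $x'$ with $\Delta(E(x),E(x'))\le\delta n$ agrees with $x$ in at least $(1-\psi-3R)N=(R+\eta)N$ places. So $x'$ cannot be another word of $C_0$, and $E(C_0)$ has the required distance. To decode, find $x'$ by Lemma~\ref{lem:dp}, list-decode it, and add the zero word to the list. The rate is $R^2-o(1)$.
\end{proof}

\section{Explicit codes over large fields}\label{sec:large}

\subsection{Construction}

Let $n=2N$ and $\Lambda=1/\eta$. Take an $\eta$-self-matching string $\sigma$ of length $\lceil N/\Lambda\rceil$ over $\{0,\dots,M-1\}$, where $M=O(\eta^{-2})$. For $i=(k-1)\Lambda+r$ with $1\le r\le\Lambda$, put
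\[
\lambda_i=\Lambda\sigma_k+r.
\]
Call $i<N$ a \emph{jump} if $\lambda_{i+1}\ne\lambda_i+1$. There are at most $\eta N$ jumps. The string $\lambda$ is $2\eta$-self-matching. Indeed, equal labels have the same $r$, and for each of the $\Lambda$ values of $r$ the corresponding pairs match $\sigma$ with itself.

Let $q>\Lambda M+2$, and let $\gamma$ generate $\F_q^*$. Define the nonzero elements
\[
\alpha_i=1-\gamma^{\lambda_i},\qquad\beta_i=1-\gamma^{\lambda_i+1}.
\]
They satisfy
\begin{equation}\label{eq:mult}
\alpha_i\beta_j-\beta_i\alpha_j=(1-\gamma)(\gamma^{\lambda_j}-\gamma^{\lambda_i}),
\qquad\text{and}\qquad
\alpha_{i+1}=\beta_i\ \text{ unless $i$ is a jump}.
\end{equation}
For $u\in\F_q^N$, define $z(u)\in\F_q^n$ and $Tu\in\F_q^{N-2}$ by
\[
z(u)=(\alpha_1u_1,\beta_1u_1,\dots,\alpha_Nu_N,\beta_Nu_N),
\qquad
(Tu)_i=u_{i+2}-(1+\gamma)u_{i+1}+\gamma u_i.
\]
The operator $T$ annihilates constant sequences and the sequence $(\gamma^i)_i$.

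\begin{construction}\label{con:large}
Let $C_0\subseteq\F_q^{N-2}$ be the code of Theorem~\ref{fact:ag} with $\rho=\lceil12\delta n+18\eta N\rceil$.
\begin{description}
\item[Encoding.] Given $v\in C_0$, solve $Tu=v$ with $u_1=u_2=0$, and output $z(u)$.
\item[Decoding.] Apply Lemma~\ref{lem:dp} over all $u'\in\F_q^N$ to get a word $z(u')$. Run the decoder of $C_0$ on $Tu'$.
\end{description}
\end{construction}

\subsection{Analysis}

\begin{lemma}\label{lem:recurrence}
For all $u,u'\in\F_q^N$,
\[
\wt(Tu-Tu')\le12\,\Delta(z(u),z(u'))+18\eta N.
\]
\end{lemma}

\begin{proof}
Write $z=z(u)$, $z'=z(u')$ and $D=\Delta(z,z')$. Fix an alignment of size $n-D$ that matches $z$ with $z'$. For $i\in[N-2]$, \emph{window $i$} is the set of six positions $2i-1,\dots,2i+4$. It is \emph{intact in $z$, with shift $s$}, if each of its positions $p$ in $z$ is paired with position $p+s$ of $z'$. Define intactness in $z'$ symmetrically.

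A window that is not intact in $z$ contains an unpaired position of $z$, or two adjacent positions whose partners are not adjacent. There are $D$ unpaired positions. There are at most $D$ adjacencies of the second kind, since each skips its own unpaired position of $z'$. Each of these defects lies in at most three windows. Counting both words, all but $12D$ windows are intact in both.

Consider a window $i$ that is intact in both words. If one of its two shifts is zero, then so is the other. In that case $u$ and $u'$ agree at $i,i+1,i+2$, so $(Tu)_i=(Tu')_i$.

We claim that, with at most $9\eta N$ exceptions, a window $i$ that is intact in $z$ with shift $s\ne0$ has $(Tu)_i=0$. By symmetry the same holds for $z'$ and $u'$, and the lemma follows.

\emph{Even shifts.} For $h\in\{i,i+1,i+2\}$ and $j=h+s/2$, we have
\[
\alpha_hu_h=\alpha_ju'_j,\qquad\beta_hu_h=\beta_ju'_j.
\]
By~\eqref{eq:mult}, $u_h=0$ unless $\lambda_h=\lambda_j$. Over all such windows, the pairs $(h,j)$ with $\lambda_h=\lambda_j$ form an alignment that matches $\lambda$ with itself and has no fixed pair. So there are at most $2\eta N$ of them, and they affect at most $6\eta N$ windows. In the other windows, $u_i=u_{i+1}=u_{i+2}=0$.

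\emph{Odd shifts.} Write $2i+s=2j-1$. The four middle positions of the window give
\[
\beta_iu_i=\alpha_ju'_j,\quad
\alpha_{i+1}u_{i+1}=\beta_ju'_j,\quad
\beta_{i+1}u_{i+1}=\alpha_{j+1}u'_{j+1},\quad
\alpha_{i+2}u_{i+2}=\beta_{j+1}u'_{j+1}.
\]
Distinct windows give distinct $j$. So, apart from at most $3\eta N$ windows, none of $i,i+1,j$ is a jump. Then $\alpha_{i+1}=\beta_i$, $\alpha_{i+2}=\beta_{i+1}$ and $\lambda_{j+1}=\lambda_j+1$. The four equations now yield
\[
\frac{u_i}{1-\gamma^{\lambda_j}}
=\frac{u_{i+1}}{1-\gamma^{\lambda_j+1}}
=\frac{u_{i+2}}{1-\gamma^{\lambda_j+2}}.
\]
Thus $(u_i,u_{i+1},u_{i+2})$ lies in the span of $(1,1,1)$ and $(1,\gamma,\gamma^2)$, whatever the value of $j$. Hence $(Tu)_i=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
The encoding in Construction~\ref{con:large} is linear and injective. After at most $\delta n$ errors, the decoder finds $u'$ with $\Delta(z(u),z(u'))\le\delta n$. By Lemma~\ref{lem:recurrence}, $Tu'$ differs from $v=Tu$ in at most $\rho$ places, so $v$ is recovered. The rate is at least
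\[
\frac{N-2-2\rho-O(N/\sqrt q)}{2N}=\frac12-24\delta-18\eta-O(q^{-1/2})-o(1).
\]
Take $\eta=\Theta(\eps)$. The condition $q>\Lambda M+2$ then holds for $q\ge c\eps^{-3}$.
\end{proof}

\section{Explicit subfield-linear codes}\label{sec:sub}

\subsection{Construction}

For a space $W$ of words, write $W(i)=\{f_i:f\in W\}$. In this section all dimensions and spans are over $\F_q$, and the block length is $N$.

\begin{lemma}\label{lem:base}
For all $q,\eta,\ell$ and $R\in(0,1)$ there are a constant $d$ and an explicit family of $\F_q$-linear codes $C_0\subseteq(\F_q^d)^N$ of rate at least $R-\eta$ with the following properties.
\begin{enumerate}
\item[(a)] Every subspace $W\subseteq C_0$ of dimension at most $2$ satisfies
\[
\sum_{i=1}^N\bigl(\dim W-\dim W(i)\bigr)\le(R+\eta)N\dim W.
\]
\item[(b)] $C_0$ is $(R+\eta,\ell)$-list-recoverable.
\end{enumerate}
\end{lemma}

Both properties are known for the expander codes of Alon, Edmonds and Luby~\cite{AEL95}. Property (a) is the subspace design property of~\cite{GGH26} (see also~\cite{JMST25}), and (b) is due to~\cite{ST25}. Appendix~\ref{app} checks that a single code has both.

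Let $K=1/\eta$, and let $\sigma$ be an $\eta^3$-self-matching string of length $N$ over $[M]$. Put $w_i=2^{\sigma_i}$. For every integer $s$ and every alignment $\pi$,
\begin{equation}\label{eq:delay}
\bigl|\{(i,j)\in\pi:\ i\ne j,\ w_i-w_j=s\}\bigr|\le2\eta^3N.
\end{equation}
For $s=0$ this follows from the self-matching property. A nonzero $s$ determines $\sigma_i$. Each symbol occurs at most $\eta^3N+1$ times in $\sigma$, as one sees by pairing consecutive occurrences.

\begin{construction}\label{con:sub}
Take $C_0$ from Lemma~\ref{lem:base} with $R=\frac12(1-\delta)-5\eta$ and $\ell=K$. Let $L=2^M/\eta$. A message consists of layers $f^{(0)},\dots,f^{(L-1)}\in C_0$. Its encoding is the word $c$ with symbols
\[
c_i=t^{w_i}\sum_{a=0}^{L-1}f^{(a)}_i\,t^a\qquad(i\in[N]).
\]
These are polynomials in $t$ of degree less than $L+2^M$ with coefficients in $\F_q^d$. We identify this alphabet $\F_q$-linearly with $\F_Q$, where $Q=q^{d(L+2^M)}$.
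\end{construction}

The code is $\F_q$-linear, and its rate is at least $(R-\eta)/(1+\eta)=\frac12(1-\delta)-O(\eta)$.

\subsection{Analysis}

\begin{lemma}\label{lem:subdist}
Distinct codewords $c,c'$ satisfy $\LCS(c,c')\le(2R+9\eta)N<(1-\delta)N$.
\end{lemma}

\begin{proof}
Let $V$ be the span of $c$ and $c'$, and let $r=\dim V\in\{1,2\}$. Let $W_a\subseteq C_0$ consist of the $a$-th layers of those words of $V$ whose earlier layers are zero. Then $\sum_a\dim W_a=r$, so the set $A=\{a:W_a\ne0\}$ has at most two elements. Put $r_i=\sum_a\dim W_a(i)\le r$. By Lemma~\ref{lem:base}(a),
\begin{equation}\label{eq:budget}
\sum_{i=1}^N(r-r_i)\le2(R+\eta)N.
\end{equation}
Let $\pi$ match $c$ with $c'$. We charge almost every pair of $\pi$ to one unit of this sum.

Call $P\subseteq[N]$ \emph{separated} if the numbers $w_i+a$, for $i\in P$ and $a\in A$, are all distinct. For a separated set,
\begin{equation}\label{eq:initial}
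\sum_{i\in P}r_i\le\dim\sum_{i\in P}V(i).
\end{equation}
Indeed, for each vector $v$ in a basis of $W_a(i)$, the space $V(i)$ contains a polynomial whose lowest term is $vt^{w_i+a}$. These polynomials are linearly independent, because those with the same lowest degree have independent lowest coefficients.

Suppose that $(i,i)\in\pi$. The nonzero word $c-c'$ vanishes at $i$, so $\dim V(i)\le r-1$. A singleton is separated, so~\eqref{eq:initial} gives $r-r_i\ge1$.

Next, let $i_0\to i_1\to\dots\to i_m$ be a path of non-fixed pairs whose vertex set $P$ is separated. Consider the surjection
\[
V^{m+1}\longrightarrow\sum_{i\in P}V(i),\qquad(v_0,\dots,v_m)\longmapsto\sum_{k=0}^m(v_k)_{i_k}.
\]
For $k<m$ we have $c_{i_k}=c'_{i_{k+1}}$. So the kernel contains the tuple with $c$ in slot $k$, $-c'$ in slot $k+1$, and zeros elsewhere. These $m$ tuples are independent, since $c$ and $c'$ are not both zero. By~\eqref{eq:initial}, $\sum_{i\in P}r_i\le(m+1)r-m$. Equivalently, $\sum_{i\in P}(r-r_i)\ge m$.

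It remains to cover most non-fixed pairs by disjoint separated paths. Delete every $K$-th arc of each path of $\pi$. This loses at most $\eta N$ pairs and leaves vertex-disjoint pieces with fewer than $K$ arcs each.

A piece that is not separated contains positions $i$ and $j=\pi^h(i)$ with $1\le h<K$ and $w_i-w_j\in A-A$. Each iterate $\pi^h$ of the partial map $\pi$ is an alignment, and $|A-A|\le3$. By~\eqref{eq:delay}, there are at most $6K\eta^3N$ such pieces. Together they contain at most $6K^2\eta^3N=6\eta N$ pairs.

The remaining pieces and the fixed positions are pairwise disjoint. Hence $|\pi|\le\sum_i(r-r_i)+7\eta N$, and~\eqref{eq:budget} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
By Lemma~\ref{lem:subdist}, it suffices to compute a polynomial-size list that contains the transmitted word $c$. We include the zero word, and so may assume $c\ne0$. By trying all $L$ values, we may also assume that we know the first nonzero layer $a$ of $c$.

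Label each nonzero symbol of the received word $y$ by its lowest degree minus $a$, and discard the zero symbols. Call a symbol of $y$ \emph{useful} if it is an undeleted symbol $c_i$ with $f^{(a)}_i\ne0$. Its label is then $w_i$. By Lemma~\ref{lem:base}(a), $f^{(a)}$ has at most $(R+\eta)N$ zeros. So the number of useful symbols is at least
\[
(1-\delta-R-\eta)N=(R+9\eta)N.
\]

We now apply the repeated matching procedure of~\cite{HS17,HSS18}. In each of $K$ rounds, compute a longest common subsequence of $w$ and the labels of the remaining symbols. Add the symbol paired with $w_j$ to a list $S_j$, and remove it from $y$. Each list ends with at most $K$ entries.

The sizes of these common subsequences are nonincreasing and sum to at most $2N$. The useful symbols left at the end still form a common subsequence with $w$, so there are at most $2N/K=2\eta N$ of them. In any one round, the true and assigned indices of the useful symbols match $w$ with itself. So at most $K\eta^3N\le\eta N$ useful symbols are assigned wrongly in total. It follows that $c_i\in S_i$ for at least $(R+6\eta)N$ indices.

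For each $k<L$, extract the coefficients of $t^{w_i+k}$ from the entries of $S_i$, and run list recovery for $C_0$. The output contains $f^{(k)}$. Since $L$ is constant, the product of the $L$ output lists has polynomial size, and it contains the message. Finally, take $\eta$ small in terms of $\eps$.
\end{proof}

\section{Concluding remarks and open questions}

The best rate of a linear insdel code is $\frac12-\Theta(\phi(\delta))$. Explicit, efficiently decodable codes now match this gap up to a constant factor over large fields, and up to a factor $O(\log\frac1\delta)$ over every field. For subfield-linear codes they approach the half-Singleton bound. Several questions remain.
\begin{itemize}
\item Can explicit codes that are linear over their whole alphabet reach rate $(1-\delta)/2-\eps$? Even the rate $1/2-\delta-\eps$, which Theorem~\ref{thm:mc} gives over large fields, is beyond our explicit constructions.
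\item Is there a binary analogue of Lemma~\ref{lem:recurrence}? It might give explicit binary codes with the optimal gap $O(\delta\log\frac1\delta)$.
\item The extension degree in Theorem~\ref{thm:sub} is a very large constant. How small can it be?
\end{itemize}

\appendix
\section{Deferred proof}\label{app}

\subsection{Proof of Lemma~\ref{lem:base}}

The construction of~\cite{AEL95} uses a $D$-regular bipartite graph with $N$ vertices on each side. An outer codeword is written on the left vertices. Each of its symbols is encoded by an inner code of length $D$ and spread over the incident edges. Each right vertex then collects its $D$ edge symbols into one symbol. Let $\mu$ be the normalized second singular value of the graph. For any constant $\mu>0$, explicit graphs exist for all large even $D$ and all large $N$~\cite{Alo21}.

We use the following theorem of Srivastava and Tulsiani~\cite{ST25}. Its deterministic polynomial-time form is also recorded in~\cite[Appendix D]{FRW26}.

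\begin{theorem}[\cite{ST25}]\label{fact:ael}
Let the outer code be efficiently decodable from a fraction $\delta_0$ of Hamming errors. Let the inner code have relative distance $\delta_1$, and suppose that for any input lists of size $\ell$, at most $K_0$ inner codewords miss the lists in at most a fraction $\delta_1-\xi$ of positions. If $\mu$ is sufficiently small in terms of $\xi,\delta_0,\ell,K_0$, then the resulting code is $(1-\delta_1+2\xi,\ell)$-list-recoverable.
\end{theorem}

We prove the lemma with $5\eta$ in place of $\eta$, and we may assume $R+5\eta<1$.

\emph{The inner code.} Choose $s$ with $q^{s\eta/2}\ge2\ell(q+3)$. Let $k$ be the largest even integer at most $RsD$. Take a uniformly random linear map $\F_q^k\to(\F_q^s)^D$.

Fix a message subspace of dimension $r\in\{1,2\}$, and fix subspaces $Z_1,\dots,Z_D$ of it. The probability that coordinate $j$ vanishes on $Z_j$ for every $j$ is $q^{-s\sum_j\dim Z_j}$. There are at most $q^{rk}(q+3)^D$ choices of these subspaces. So for large $D$, with probability greater than $1/2$, the map satisfies (a) with $D$ in place of $N$. In particular it is injective. Its relative distance $\delta_1$ is at least $1-R-\eta$, and at most $1-R+\eta$ by the Singleton bound.

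For list recovery we follow~\cite{ZP81}. A fixed nonzero message agrees with fixed lists in at least $(R+\eta)D$ positions with probability at most
\[
(2\ell)^Dq^{-(R+\eta)sD}\le q^{-(R+\eta/2)sD}.
\]
Let $h=4\ell/\eta$. The probability that some lists admit $h$ linearly independent such messages is at most $q^{s\ell D}q^{-h\eta sD/2}=q^{-s\ell D}$. Hence some inner code satisfies both (a) and the hypothesis of Theorem~\ref{fact:ael}, with $\xi=2\eta$ and $K_0=q^h$. The bound $K_0$ does not depend on $D$. The inner code has constant size, so exhaustive search finds it.

\emph{The full code.} Take the outer code over $\F_{q^k}$ from Theorem~\ref{fact:ag}, with $\delta_0=\eta/4$ and rate at least $1-\eta$. Choose $\mu$ small and then $D$ large. The resulting code is $\F_q$-linear and has rate at least $R-2\eta$. By Theorem~\ref{fact:ael}, it is $(R+5\eta,\ell)$-list-recoverable.

We prove (a), with $2\eta$ in place of $\eta$, by induction on $\dim W$. Let $W\ne0$, and let $Z_i\subseteq W$ be the subspace that vanishes at right vertex $i$. For each of the at most $q+3$ subspaces $W'\subseteq W$, consider the function
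\[
i\longmapsto\dim Z_i-\dim(Z_i\cap W'),
\]
which takes values in $[0,2]$. By the singular value bound and Chebyshev's inequality, its average over the neighbors of a left vertex is within $\eta$ of its global average, except at a fraction $\mu^2/\eta^2$ of the left vertices.

A nonzero word of $W$ is nonzero at a fraction at least $\delta_0$ of the left vertices. So if $(q+3)\mu^2/\eta^2<\delta_0$, there is a left vertex $v$ that is exceptional for no $W'$ and at which $W$ does not vanish. Now let $W'\subsetneq W$ be the subspace that vanishes at $v$. Restriction to $v$ embeds $W/W'$ in the inner code, and the image of $Z_i$ vanishes on the edge from $v$ to $i$. Property (a) of the inner code gives
\[
\frac1N\sum_{i=1}^N\bigl(\dim Z_i-\dim(Z_i\cap W')\bigr)
\le(R+\eta)\dim(W/W')+\eta\le(R+2\eta)\dim(W/W').
\]
Adding the inductive bound for $W'$ gives $\sum_i\dim Z_i\le(R+2\eta)N\dim W$. Since $\dim Z_i=\dim W-\dim W(i)$, this is (a). \qed

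\end{document}
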